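\documentclass[reqno,12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\abs}[1]{\lvert {#1} \rvert}
\newcommand{\norm}[1]{\lVert {#1} \rVert}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\wind}{\operatorname{wind}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\title{On the stability of CR singular CR images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a holomorphic map into $\C^n$ take a generic submanifold
$N \subset \C^n$ diffeomorphically onto a CR singular submanifold.
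Lebl, Noell, and Ravisankar proved that the singularity survives small
perturbations of the map if the complex tangent space of $N$ is not contained
in the tangent cone of the critical set.  Their proof constructs a family of
analytic discs attached to $N$.  We give a short proof that instead computes
one winding number on an explicit disc lying in $N$.  It works for
submanifolds of class $C^1$, and it extends their lemma on zeros of
holomorphic functions to perturbations that are only continuous.
\end{abstract}

\maketitle

\section{Introduction} \label{section:intro}

Let $M \subset \C^n$ be a real submanifold, by which we always mean an
embedded submanifold of class at least $C^1$.  Its \emph{complex tangent
space} at $q$ is $H_qM = T_qM \cap iT_qM$, which has the same complex
dimension as $T^{0,1}_qM$.  The points near which this dimension is constant
form the set $M_{CR}$ of \emph{CR points}, and the constant is the
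\emph{CR dimension}.  The other points are the \emph{CR singularities}.
A submanifold $N$ is \emph{generic} if $T_qN + iT_qN = \C^n$ for all
$q \in N$.  It then has CR dimension $\dim_\R N - n$ everywhere.

Suppose $N$ is generic and $F$ is a holomorphic map from a connected
neighborhood of $N$ to $\C^n$, with $\det DF \not\equiv 0$.  If $F|_N$ is a
diffeomorphism onto its image, then $F(N)$ is called a \emph{CR image}.  Its
CR singularities come from the zeros of $\det DF$ on $N$.  For real-analytic
$N$, Lebl--Noell--Ravisankar \cite[Theorem~4.1]{LNR} proved the following
stability theorem.  If $p \in N$ is such a zero and
\begin{equation} \label{eq:trans}
H_pN \not\subset C_p Z_{\det DF} ,
\end{equation}
then every holomorphic map close to $F$ also takes a neighborhood of $p$ in
$N$ onto a CR singular submanifold.  Here $Z_\varphi$ is the zero set of
$\varphi$, and $C_p$ denotes the tangent cone.  We give a simpler proof of the
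whole statement; see Theorem~\ref{thm:main}.  (The opposite result for targets
of large dimension, \cite[Theorem~5.4]{LNR}, is a dimension count, and we do
not revisit it.)

The difficulty lies in \cite[Lemma~2.1]{LNR}: if $\varphi$ is holomorphic,
$\varphi(p)=0$, and $H_pN \not\subset C_pZ_\varphi$, then holomorphic
functions close to $\varphi$ still have zeros on $N$.  The only earlier proof
we know of is the original one.  It takes a shrinking family of analytic discs
attached to $N$ from the solution of Bishop's equation in H\"older spaces,
with smooth dependence on a parameter \cite[Chapter~VI]{BER}.  It then shows
that the components of the discs transverse to $H_pN$ vanish to second order
in the parameter, describes the tangent cone by the initial polynomial of
$\varphi$ \cite{Whitney}, and follows a zero through the family by Rouch\'e's
theorem until it reaches the boundary of a disc.

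All of these steps can be dropped, because the disc need not be holomorphic.
Take a small flat disc in a complex line of $H_pN$ that is not in the tangent
cone, and lift it to $N$, viewing $N$ as a graph over $T_pN$.  By the
definition of the tangent cone, the boundary does not cross $Z_\varphi$ as it
is lifted.  So $\varphi$ has positive winding number on the boundary of a disc
that lies entirely in $N$, and every nearby function vanishes somewhere on
that disc.  See Lemma~\ref{lemma:main}.  Neither genericity nor real
analyticity enters this argument, and the nearby function only has to be
continuous.  The remaining assertions of the theorem are proved in
Sections~\ref{section:images} and~\ref{section:equidim} from linear algebra,
the identity theorem, and Cauchy's estimates.  No result of \cite{LNR} is used.

CR images appear in Ebenfelt--Rothschild~\cite{ER} and
Lebl--Minor--Shroff--Son--Zhang~\cite{LMSSZ}, and the dimension formula in
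Section~\ref{section:images} is from the latter paper.  From \cite{LNR} we
keep the reduction to the zeros of $\det DF$ and the choice of a complex
tangent direction outside the cone.  That a zero of nonzero index is stable is
classical; see Coffman--Lebl~\cite{CL} and the references there.  Indices of
complex tangents are classical as well; see Bishop~\cite{Bishop},
Lai~\cite{Lai}, and Webster~\cite{Webster}.  Our winding number is a linking
number of a curve with a complex hypersurface, of the kind studied by
Alexander--Wermer~\cite{AW}.  What we add is the observation that
\eqref{eq:trans} directly yields a disc in $N$ on which the index is positive.

\section{Perturbing holomorphic functions on real submanifolds}
\label{section:zeros}

We define the tangent cone as in \cite{LNR}: a vector $v$ belongs to $C_pX$
if $a_j(p_j-p) \to v$ for some $a_j \in \C$ and some $p_j \in X$ with
$p_j \to p$.  Neighborhoods are open, and $\norm{\cdot}_E$ is the supremum
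norm on $E$.

If $f$ is a continuous complex-valued function on the disc
$\abs{\zeta} \leq r$ with no zeros on the circle $\abs{\zeta}=r$, write
$\wind(f)$ for the winding number about $0$ of its restriction to the circle.
This integer does not change under homotopies that have no zeros on the
circle.  In particular, if $\wind(f) \neq 0$, then $f$ has a zero, since
otherwise $f(s\zeta)$, $0 \leq s \leq 1$, would be such a homotopy from a
constant to $f$.  If $f$ is holomorphic near the closed disc, then $\wind(f)$
counts its zeros, by the argument principle.

The following lemma contains \cite[Lemma~2.1]{LNR}.

\begin{lemma} \label{lemma:main}
Let $N \subset \C^n$ be a $C^1$ submanifold, $W \subset \C^n$ a neighborhood
of a point $p \in N$, and $\varphi \colon W \to \C$ a holomorphic function
with
\begin{equation}
\varphi(p) = 0 \qquad \text{and} \qquad H_pN \not\subset C_pZ_\varphi .
\end{equation}
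Then there is a $\delta > 0$ such that every continuous
$\psi \colon N \cap W \to \C$ with $\norm{\psi-\varphi}_{N \cap W} < \delta$
has a zero and is not identically zero.
\end{lemma}

\begin{proof}
Translate so that $p=0$, and pick $v \in H_0N \setminus C_0Z_\varphi$.
For small $\eta > 0$, the set
\begin{equation}
\Gamma = \bigl\{ \zeta u : \zeta \in \C, \ u \in \C^n, \
0 < \abs{\zeta} < \eta, \ \norm{u-v} < \eta \bigr\}
\end{equation}
lies in $W$ and contains no zero of $\varphi$.  Indeed, otherwise there would
be zeros $p_j = \zeta_j u_j \to 0$ with $\zeta_j^{-1}p_j \to v$, and $v$ would
belong to $C_0Z_\varphi$.  Fix such an $\eta$.

Near $0$, the submanifold $N$ is a graph over its tangent space.  That is,
$x+h(x) \in N$ for all small $x \in T_0N$, where $h$ is continuous and
$h(x) = o(\norm{x})$.  Since $v \in H_0N$, we have $\zeta v \in T_0N$ for
every $\zeta \in \C$.  Choose $r \in (0,\eta)$ so that $h(\zeta v)$ is defined
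and $\norm{h(\zeta v)} < \eta\abs{\zeta}$ for $0 < \abs{\zeta} \leq r$, and put
\begin{equation} \label{eq:gamma}
\gamma_s(\zeta) = \zeta v + s\,h(\zeta v) ,
\qquad \abs{\zeta} \leq r, \quad 0 \leq s \leq 1 .
\end{equation}
Then $\gamma_s(0)=0$, and $\gamma_s(\zeta) \in \Gamma$ for $\zeta \neq 0$.
So $\gamma_1$ maps the whole disc into $N \cap W$, and the homotopy
$\varphi \circ \gamma_s$ has no zeros on the circle.  The function
$\varphi \circ \gamma_0(\zeta) = \varphi(\zeta v)$ is holomorphic and vanishes
at $0$.  Hence
\begin{equation} \label{eq:wind}
\wind(\varphi \circ \gamma_1) = \wind(\varphi \circ \gamma_0) \geq 1 .
\end{equation}

Let $\delta = \min_{\abs{\zeta}=r} \abs{\varphi \circ \gamma_1(\zeta)} > 0$.
If $\norm{\psi-\varphi}_{N \cap W} < \delta$, then the homotopy
$\bigl(\varphi + s(\psi-\varphi)\bigr) \circ \gamma_1$, $0 \leq s \leq 1$, has
no zeros on the circle either.  Thus $\psi \circ \gamma_1$ is nonzero on the
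circle and has positive winding number, so it has a zero inside.
\end{proof}

\begin{example}
Let $N \subset \C^2$ be given by $\Im w = \abs{z}^2$, and let
$\varphi(z,w) = z^2-w^3$.  The tangent cone of the cusp $Z_\varphi$ at $0$ is
$\{z=0\}$, while $H_0N = \{w=0\}$.  With $v=(1,0)$, the disc in the proof is
$\gamma_1(\zeta) = (\zeta, i\abs{\zeta}^2)$.  It is not holomorphic, and in
fact $N$ contains no nonconstant holomorphic disc.  The function
$\varphi \circ \gamma_1(\zeta) = \zeta^2 + i\abs{\zeta}^6$ has winding number
$2$ for each $r \in (0,1)$.
\end{example}

The same proof handles $\C^\nu$-valued maps, with no assumption on the rank of
the derivative (compare \cite[Proposition~2.5]{LNR}).  We record this, although
it is not needed for the theorem.  The argument principle is replaced by the
following fact \cite[Section~7 and Appendix~B]{Milnor}: if a holomorphic map
$f$ from a neighborhood of $0$ in $\C^\nu$ to $\C^\nu$ has an isolated zero at
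$0$, then $f/\norm{f}$ has positive degree as a map from a small sphere about
$0$ to the unit sphere.

\begin{prop} \label{prop:vector}
Let $N$, $p$, and $W$ be as in Lemma~\ref{lemma:main}, and let
$\varphi \colon W \to \C^\nu$ be holomorphic with $\varphi(p)=0$.  Suppose
$H_pN$ contains a complex subspace $L$ of dimension $\nu$ with
$L \cap C_pZ_\varphi = \{0\}$.  Then there is a $\delta>0$ such that every
continuous $\psi \colon N \cap W \to \C^\nu$ with
$\norm{\psi-\varphi}_{N \cap W} < \delta$ has a zero.
\end{prop}

\begin{proof}
With $p=0$ and $h$ as before, put $\gamma_s(x) = x+s\,h(x)$ for $x \in L$,
$\norm{x} \leq r$, and $0 \leq s \leq 1$.  If $r$ is small, then $\gamma_s$
maps into $W$, and $\varphi \circ \gamma_s(x) \neq 0$ for $x \neq 0$.
Otherwise there would be zeros $\gamma_{s_j}(x_j)$ of $\varphi$ with
$0 \neq x_j \to 0$, and a subsequence of $\gamma_{s_j}(x_j)/\norm{x_j}$ would
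converge to a unit vector in $L \cap C_0Z_\varphi$.  By the fact just quoted,
$\varphi \circ \gamma_0 = \varphi|_L$ has positive degree on the sphere
$\norm{x}=r$.  Let $\delta$ be the minimum of $\norm{\varphi \circ \gamma_1}$
on that sphere.  The two homotopies from the proof of the lemma show that
$\psi \circ \gamma_1$ has the same degree, so it vanishes in the ball.
\end{proof}

\section{Singularities of CR images} \label{section:images}

To pass from zeros to CR singularities we need a known fact; see
\cite[Lemma~4.2]{LMSSZ} and \cite[Proposition~3.2]{LNR}.  We include a proof,
following the computation in \cite{LMSSZ}.

\begin{prop} \label{prop:sing}
Let $U \subset \C^n$ be a connected open set, $N \subset U$ a generic $C^1$
submanifold of CR dimension $d$, not necessarily connected, and
$G \colon U \to \C^n$ a holomorphic map with $\det DG \not\equiv 0$.  Suppose
$G|_N$ is a diffeomorphism onto its image $M$.  Then:
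\begin{enumerate}[(i)]
\item For $q \in N$, the point $G(q)$ is a CR singularity of $M$ exactly when
$\det DG(q) = 0$.
\item The set $M_{CR}$ is dense in $M$ and has CR dimension $d$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $T = T_{G(q)}M = DG(q)(T_qN)$, a real subspace of dimension $n+d$.  As
$DG(q)$ is complex linear and $N$ is generic, $T+iT$ is the range of $DG(q)$.
Therefore
\begin{equation} \label{eq:dim}
\dim_\C H_{G(q)}M = \dim_\R T - \dim_\C (T+iT) = d + n - \rank DG(q) .
\end{equation}
This equals $d$ where $\det DG \neq 0$ and exceeds $d$ where $\det DG = 0$.
Both claims follow once we know that $\det DG$ does not vanish identically on
any nonempty relatively open set $V \subset N$.

This is the usual uniqueness property of generic submanifolds.  If a
holomorphic function on $U$ vanishes on $V$, then its differential at
$q \in V$ vanishes on $T_qN$, and hence on $T_qN+iT_qN = \C^n$.  So its first
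derivatives vanish on $V$.  By induction all of its derivatives do, and the
function is zero on $U$.
\end{proof}

\section{Perturbing the map in the equidimensional case}
\label{section:equidim}

We can now prove \cite[Theorem~4.1]{LNR}, with $C^1$ in place of real
analytic.  When $N$ is real analytic, the diffeomorphisms below and their
images are real analytic too, by the inverse function theorem.

\begin{thm} \label{thm:main}
Let $N \subset \C^n$ be a connected generic $C^1$ submanifold, and let
$F \colon U \to \C^n$ be a holomorphic map on a neighborhood $U$ of $N$ that
takes $N$ diffeomorphically onto $M = F(N)$.  Let $p \in N$ satisfy
\begin{equation}
\det DF(p) = 0 \qquad \text{and} \qquad H_pN \not\subset C_pZ_{\det DF} .
\end{equation}
Given a neighborhood $W \subset U$ of $p$, there are a neighborhood
$\widetilde{W} \subset W$ of $p$ and an $\epsilon > 0$ such that every
holomorphic $G \colon W \to \C^n$ with $\norm{F-G}_W < \epsilon$ has the
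following properties.
\begin{enumerate}[(i)]
\item The restriction of $G$ to $N \cap \widetilde{W}$ is a diffeomorphism
onto its image.
\item On $N \cap \widetilde{W}$, the function $\det DG$ has a zero and is not
identically zero.
\item The submanifold $G(N \cap \widetilde{W})$ is CR singular, and $N$,
$M_{CR}$, and $\bigl(G(N \cap \widetilde{W})\bigr)_{CR}$ all have the same CR
dimension.
\end{enumerate}
\end{thm}

\begin{proof}
The inverse of $F|_N$ is $C^1$, hence Lipschitz near $F(p)$.  So there are a
ball $\widetilde{W}$ centered at $p$, with closure in $W$, and a $c>0$ such
that
\begin{equation} \label{eq:lip}
\norm{F(a)-F(b)} \geq 2c\norm{a-b}
\qquad \text{for } a,b \in N \cap \widetilde{W} .
\end{equation}
Let $\delta$ be given by Lemma~\ref{lemma:main} for $\varphi = \det DF$ on
$\widetilde{W}$.  By Cauchy's estimates, and because $DF$ is bounded on
$\widetilde{W}$, there is an $\epsilon>0$ such that $\norm{F-G}_W < \epsilon$
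implies
\begin{equation}
\norm{DG-DF}_{\widetilde{W}} < c
\qquad \text{and} \qquad
\norm{\det DG - \det DF}_{\widetilde{W}} < \delta ,
\end{equation}
where matrices carry the operator norm.

By the first inequality, $G-F$ is $c$-Lipschitz on the ball $\widetilde{W}$.
With \eqref{eq:lip}, this gives $\norm{G(a)-G(b)} \geq c\norm{a-b}$ on
$N \cap \widetilde{W}$.  Thus $G|_{N \cap \widetilde{W}}$ is an injective
immersion with continuous inverse, which is (i).  The second inequality and
the choice of $\delta$ give (ii).

For (iii), apply Proposition~\ref{prop:sing} to $G$ and
$N \cap \widetilde{W} \subset \widetilde{W}$, using (i) and (ii).  Then apply
it to $F$ on the component of $U$ that contains $N$.  There
$\det DF \not\equiv 0$, by (ii) with $G=F$.
\end{proof}

The condition on the tangent cone served only to produce small discs in $N$ on
which $\det DF$ has nonzero winding number.  Such discs can exist without it.

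\begin{example}
Let $N = \R^2 \subset \C^2$ and $F(x,y) = (x+iy,x^2+y^2)$, so that $F(N)$ is
the elliptic Bishop surface $w = \abs{z}^2$.  As noted in
\cite[Example~4.2]{LNR}, this singularity is stable although $H_0N = \{0\}$
and \eqref{eq:trans} fails.  On the disc
$\gamma(\zeta) = (\Re\zeta,\Im\zeta)$ in $N$ we have
$\det DF\bigl(\gamma(\zeta)\bigr) = -2i\zeta$, of winding number $1$.  The last
paragraph of the proof of Lemma~\ref{lemma:main} applies with $\gamma$ in
place of $\gamma_1$, and the conclusions of Theorem~\ref{thm:main} follow as
before.  So this classical example and the singularities satisfying
\eqref{eq:trans} are stable for the same reason.
\end{example}

\end{document}
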